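\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\1}{\mathbf 1}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{The linearized condensate--normal fluid system near the critical temperature, without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We solve the Cauchy problem for the linearization, around a Bose--Einstein equilibrium, of the kinetic system that couples a condensate and a normal fluid near the critical temperature. No symmetry is assumed, and the initial perturbation may be any signed measure of finite mass and energy. There is exactly one global solution that conserves mass, momentum and energy. It is classical when the datum is bounded by $|p|^{-\theta}+|p|^\theta$ with $\theta<3$, and the corresponding estimate fails for $\theta=3$. If the initial density of the condensate exceeds a threshold, the solution converges to equilibrium exponentially, at a rate that is optimal. Otherwise the condensate disappears.

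\section{Introduction}

In a uniform Bose gas slightly below the condensation temperature, the collisions that exchange particles between the condensate and the normal fluid are modelled by the system (cf.\ \cite{Eckern,KD,ZNG})
\begin{align}
&\partial_tn=n_c(t)I_3(n),\qquad n_c'(t)=-n_c(t)\int_{\RR^3}I_3(n)\,dp,\label{NL}\\
&I_3(n)(p)=\iint\big[R(p,p_1,p_2)-R(p_1,p,p_2)-R(p_2,p_1,p)\big]dp_1dp_2,\nonumber\\
&R(p,p_1,p_2)=\delta(|p|^2-|p_1|^2-|p_2|^2)\,\delta(p-p_1-p_2)\big[n_1n_2(1+n)-(1+n_1)(1+n_2)n\big].\nonumber
\end{align}
Here $n(t,p)$ is the momentum distribution of the normal fluid and $n_c(t)$ is the density of the condensate. In suitable units the Bose--Einstein equilibrium is $n_0=(e^{2|p|^2}-1)^{-1}$. We write
\begin{equation}\label{pert}
n=n_0+n_0(1+n_0)|p|^2u(t,p)
\end{equation}
and discard the terms that are quadratic in $u$. After rescaling $t$ and $n_c$, which is then called $p_c$, this gives
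\begin{equation}\label{sys}
\partial_tu=p_c(t)\,\cL u,\qquad p_c'(t)=-p_c(t)\,N(\cL u),
\end{equation}
with the operator $\cL$ and the mass functional $N$ defined below.

Escobedo \cite{E} studied (\ref{sys}) for radial $u$. His main theorem concerns data $u_0\in L^1(0,\infty)$ that are bounded at infinity and are $O(|p|^{-\theta})$ at the origin, with $0<\theta<1$. It asserts the existence of a global solution that is bounded for positive times. Uniqueness and rates of convergence are not addressed there. In this paper we remove the symmetry and allow all perturbations of finite mass and energy. We also prove uniqueness, extend the pointwise bound to all $\theta<3$, and determine the long time behavior.

\subsection{The linearization without symmetry.}

Write $p=x\sigma$ with $x=|p|$, and let $d\sigma$ be the normalized measure on $\mathbb S^2$. For $y>0$ we always denote
$$z=y/x,\qquad r=\min(z,1/z).$$
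Let $A_rg(\sigma)$ be the mean of $g$ over the circle $\{\sigma'\in\mathbb S^2:\sigma\cdot\sigma'=r\}$. Let $\Pi_\ell$ be the projection on the spherical harmonics of degree $\ell$. We write $u(x)$ for the function $\sigma\mapsto u(x\sigma)$.

On the support of $R$ we have $p=p_1+p_2$ and $p_1\perp p_2$. With $\Omega=|p|^2u$, the linear part of the bracket in $R$ is
\begin{equation}\label{br}
\frac{\Omega(p_1)+\Omega(p_2)-\Omega(p)}{8\sinh|p|^2\sinh|p_1|^2\sinh|p_2|^2}.
\end{equation}
In $I_3(n)(p)$, the Dirac masses confine each integration variable $y\sigma'$ to a circle $\sigma\cdot\sigma'=r$ or $\sigma\cdot\sigma'=0$, with the weight $\pi z\,dy$. Up to a constant factor, the result is
\begin{align}
&\cL u(x)=\int_0^\infty\Big[M_-(x,y)\big(A_ru(y)-u(x)\big)-M_+(x,y)\big(A_0u(y)-u(x)\big)\Big]dy,\label{L}\\
&M_\pm(x,y)=\frac{y^3\sinh x^2}{x^3\sinh y^2}\,\frac1{\sinh|x^2\pm y^2|}.\nonumber
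\end{align}
On radial functions this is the operator of \cite{E}, with the positive kernel $M=M_--M_+$. On general functions it has no maximum principle. It is symmetric for
$$\la u,\varphi\ra=\int u\varphi\,d\mu,\qquad d\mu=\frac{x^6}{\sinh^2x^2}\,dx\,d\sigma .$$
Up to constant factors, the mass, momentum and energy of the perturbation are
$$N(u)=\la\Pi_0u,x^{-2}\ra,\qquad \mathbf P(u)=\la u,p/|p|^2\ra,\qquad E(u)=\la u,1\ra .$$
By (\ref{br}), $\cL$ vanishes on $\cN=\{C+V\cdot p/|p|^2:C\in\RR,\ V\in\RR^3\}$. Let $u$ be H\"older continuous with compact support in $\RR^3_*=\RR^3\setminus\{0\}$. The usual symmetrization gives, with $c>0$,
\begin{equation}\label{form}
-\la\cL u,u\ra=\mathcal E(u):=c\iint\delta(p\cdot q)\frac{\big(\Omega(p+q)-\Omega(p)-\Omega(q)\big)^2}{\sinh|p|^2\sinh|q|^2\sinh|p+q|^2}\,dp\,dq .
\end{equation}

\subsection{Further motivation.}

The rigorous results on (\ref{NL}) and (\ref{sys}) that we know of concern radial solutions. Global weak solutions of (\ref{NL}) are constructed in \cite{CE}, and \cite{S} shows how the behavior of $n$ at $p=0$ drives the condensate. The low momentum approximation of the radial operator is analysed in \cite{E1,E3}, and is used in \cite{E4} to obtain local classical solutions of the wave turbulence version of (\ref{NL}). After \cite{E}, the work closest to ours is that of Bandyopadhyay and Lukkarinen \cite{BL}. For radial functions and constant $p_c$, they construct the semigroup in $L^2(d\mu)$, prove a spectral gap, and show that the H\"older regularity of suitable data improves for some time.

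Non radial perturbations have been treated with a cutoff at small momenta \cite{AN}. They have also been treated at very low temperature \cite{E2}, where collisions are collinear and do not mix directions. For the operator (\ref{L}), Escobedo, Pezzotti and Valle \cite{EPV} made a formal study of the harmonics $\ell=0,1,2$ in the low momentum approximation. It indicated instability for $\ell=1$ and non uniqueness for $\ell=2$. They suggested that $n_0$ is unstable under anisotropic perturbations, and they doubted that the spectrum is discrete. We show that for the full operator the problem is well posed, the spectrum is discrete, and no mode grows.

\subsection{Basic arguments and main results.}

We use the weights
$$\nu=x+x^{-1},\qquad\rho=1/\nu,\qquad w=1+x^{-1},$$
and the norms
$$\|u\|_X=\|u/w\|_\infty,\qquad |||u|||_\theta=\|\rho^\theta u\|_\infty,\qquad\|u\|_{\cM}=\int w|u|\,d\mu .$$
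The first defines a space of functions $X$, and the last a space $\cM$ of signed Radon measures on $\RR^3_*$. We denote by $L^1_w$ the functions in $\cM$. Then $X\subset L^2(d\mu)\subset L^1_w$. Our hypothesis on the datum is
\begin{equation}\label{H}
\|u_0\|_\cM+\int x^{-2}|\Pi_0u_0|\,d\mu<\infty .
\end{equation}
It makes the integrals defining $N$, $\mathbf P$ and $E$ absolutely convergent. It holds whenever the perturbation in (\ref{pert}) satisfies $\int(1+|p|^2)|n-n_0|<\infty$.

Let $p_c\in C([0,\infty))$, and let $u:[0,\infty)\to\cM$ be locally bounded and vaguely continuous, with each $u(t)$ satisfying (\ref{H}). We call $(u,p_c)$ a \emph{conservative solution} if $p_c+N(u)$, $\mathbf P(u)$ and $E(u)$ are constant and
\begin{equation}\label{weak}
\la u(t),\varphi\ra=\la u_0,\varphi\ra+\int_0^tp_c(s)\la u(s),\cL\varphi\ra ds\qquad\forall\varphi\in C_c^\infty(\RR^3_*),\ t\ge0 .
\end{equation}
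We denote by $u_*=C_*+V_*\cdot p/|p|^2$ the element of $\cN$ with the energy and momentum of $u_0$.

As in \cite{E}, the change of variables
\begin{equation}\label{feq}
\tau=\tau(t)=\int_0^tp_c(s)ds,\quad f(\tau)=u(t),\qquad\text{leads to}\qquad\partial_\tau f=\cL f .
\end{equation}
We do not treat $\cL$ as a perturbation of its low momentum limit. The harmonics $\ell=0$ and $\ell=1$ are conjugate to reversible jump processes. Each harmonic $\ell\ge2$ is dominated by such a process with strong killing at $0$ and at $\infty$, by an inequality for Legendre polynomials. These bounds are not uniform in $\ell$. The high harmonics are therefore estimated all together, in an equivalent norm on $L^\infty(\mathbb S^2)$ for which the operators $A_r$ are small. Uniqueness follows by duality.

\begin{theo}\label{main}
There are constants $\lambda>0$ and $C$ such that the following holds for every measure $u_0$ satisfying (\ref{H}) and every $p_c(0)>0$.

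\smallskip\noindent
(i) System (\ref{sys}) has exactly one conservative solution. The function $p_c$ is positive, bounded, and $C^1$ on $(0,\infty)$. Moreover $u\in C((0,\infty);L^1_w)$, with continuity at $t=0$ if $u_0\in L^1_w$, and
\begin{equation}\label{m1}
\|u(t)-u_*\|_\cM\le Ce^{-\lambda\tau(t)}\|u_0\|_\cM\qquad\forall t\ge0 .
\end{equation}
(ii) Suppose also that $|||u_0|||_\theta<\infty$ for some $\theta\in(0,3)$, and put $U_\theta=|||u_0|||_\theta+\|u_0\|_\cM$. Then $u$, $\partial_tu$ and $\cL u$ are continuous on $(0,\infty)\times\RR^3_*$, the integral (\ref{L}) converges absolutely, and (\ref{sys}) holds at every point. For $0<\tau=\tau(t)\le1$,
\begin{equation}\label{m2}
|u-\Pi_1u|\le\frac{C_\theta|||u_0|||_\theta}{(\rho+\tau)^{\theta}},\qquad|\Pi_1u|\le\frac{C_\theta U_\theta}{(\rho+\tau)^{\theta}}\Big(1+\frac\tau x\Big).
\end{equation}
There are vectors $V(t)$ such that, whenever $\tau(t)\ge\delta>0$,
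\begin{equation}\label{m3}
|V(t)-V_*|+\sup_{p\neq0}\Big|u(t,p)-\frac{V(t)\cdot p}{|p|^2}-C_*\Big|\le C_{\theta,\delta}\,U_\theta\,e^{-\lambda\tau(t)} .
\end{equation}
For each $t>0$, $u(t,p)$ has a limit as $|p|\to\infty$, and $(u-\Pi_1u)(t,p)$ has a limit as $p\to0$.
\end{theo}

The spectrum of $\cL$ in $L^2(d\mu)$ is discrete, and $-\lambda$ is its largest nonzero eigenvalue (Proposition \ref{spec}). Let $f$ be the solution of (\ref{feq}) with datum $u_0$ that conserves $E$ and $\mathbf P$. It exists for all $\tau\ge0$ and does not depend on $p_c(0)$. Define
$$p_*=\sup_{\tau\ge0}N(f(\tau))-N(u_0),\qquad p_\infty=p_c(0)+N(u_0)-N(u_*).$$

\begin{cor}\label{cor}
The number $p_*$ is finite.

\noindent(i) If $p_c(0)>p_*$, then $p_\infty>0$, $\tau(t)=p_\infty t+O(1)$, and
$$\|u(t)-u_*\|_\cM+|p_c(t)-p_\infty|=O(e^{-\lambda p_\infty t}).$$
The exponent cannot be improved, even for $u_0\in C_c^\infty(\RR^3_*)$.

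\noindent(ii) If $p_c(0)\le p_*$, then $p_c(t)\to0$. If $p_c(0)<p_*$, then $u(t)\to f(\tau_*)$ in $L^1_w$ for some finite $\tau_*$. This limit does not belong to $\cN$ when $u_0\in L^2(d\mu)$.
\end{cor}

\subsection{Some remarks.}

\subsubsection{On the hypotheses.}
The first estimate in (\ref{m2}) is false for $\theta\ge3$. Indeed, the data $x^{-3}\1_{1/j<x<1}$ are bounded in $|||\cdot|||_\theta$, while their energies, which are conserved, tend to infinity. Uniqueness fails if the conservation of either energy or momentum is dropped (Remark \ref{nonu}).

\subsubsection{The behavior as $p\to0$.}
Let $u_0$ be as in (ii) with $\Pi_1u_0=0$; this holds for instance if $u_0$ is even. Then $|p|^2n(t,p)$ has a limit at the origin for each $t>0$, and the limit does not depend on the direction. A dipole component produces instead a term $V(t)\cdot p/(4|p|^4)$ in $n$, which is more singular than $n_0$. In case (i) of Corollary \ref{cor} this term persists if $\mathbf P(u_0)\ne0$. Our results therefore do not imply the nonlinear stability of $n_0$.

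For $\ell=2$, the difference with \cite{EPV} comes from one constant. Their $\mathcal I_\ell$ is, in the notation of Section 2, $2\lim_{x\to0}x\int(M-M_\ell)dy$. They give $\mathcal I_2=3/2-\log16$, whereas (\ref{lim}) gives $3/2$.

\subsubsection{The radial case.}
All the data of \cite[Theorem 1.1]{E} are covered by both parts of Theorem \ref{main}. We use no result of \cite{E}. Three assertions made there (we refer to the arXiv version) have to be modified.

First, $u(t)$ does not stay in $L^1(0,\infty)$. By (\ref{m3}), its limit at infinity is nonzero for large $t$ when $E(u_0)\ne0$ and $p_c(0)>p_*$. The reason is that $M(x,xz)\to2z^3$ as $x\to\infty$ for $z<1$, so that the operator $F$ of \cite[Section 2]{E} is unbounded. Second, $u(t)$ is locally H\"older continuous, but in general not locally Lipschitz (Lemma \ref{reg} and Remark \ref{lip}). Third, the limit of $p_c$ is the one imposed by the conservation of mass, and convergence to $u_*$ needs a condition on $p_c(0)$. A condition of the same form as $p_c(0)>p_*$ was found in \cite{E2} at very low temperature, where it governs global existence.

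\section{The operator $\cL$.}

The letters $C,c$ denote positive constants. In statements about one harmonic they may depend on $\ell$, unless we say otherwise. Test functions are smooth with compact support in $\RR^3_*$ or in $(0,\infty)$.

If $Y$ is a spherical harmonic of degree $\ell$, then $A_rY=P_\ell(r)Y$, where $P_\ell$ is the Legendre polynomial. Hence $\cL(\phi Y)=(\cL_\ell\phi)Y$ for $\phi=\phi(x)$, where
\begin{equation}\label{Ll}
\cL_\ell\phi=\int_0^\infty\big(M_\ell\,\phi(y)-M\phi(x)\big)dy,\qquad M_\ell=MP_\ell(r)+M_+\big(P_\ell(r)-P_\ell(0)\big).
\end{equation}
We compare all kernels with the kernel $K$ defined by
$$K(x,y)\,dy=\nu(x)\frac z{|1-z^2|}\,e^{-(y^2-x^2)_+/4}\,dz .$$

\begin{prop}\label{ker}
We have
\begin{gather}
M_-\le CK,\qquad M_+\le C(1-r)K,\qquad0\le M\le Cr^2K,\label{K1}\\
|M_\ell|\le CrK,\qquad|M-M_\ell|\le Cr(1-r)K,\label{K2}\\
\nu_\eta(x):=\int_{1/2\le r\le1-\eta}M\,dy\ge c\Big(x+\frac1x\log\frac1\eta\Big)\qquad(0<\eta\le1/4).\label{K3}
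\end{gather}
For fixed $z\neq1$,
\begin{equation}\label{lim}
\lim_{x\to0}x^2M_\ell(x,xz)=\frac{zP_\ell(r)}{|1-z^2|}-\frac{zP_\ell(0)}{1+z^2},\qquad\lim_{x\to\infty}M_\ell(x,xz)=2z^3P_\ell(z)\1_{z<1}.
\end{equation}
\end{prop}
\begin{proof}
The addition formulas give
\begin{equation}\label{coth}
M_-=z^3\,{\rm sgn}(x-y)\big(\coth y^2+\coth(x^2-y^2)\big),\qquad M_+=z^3\big(\coth y^2-\coth(x^2+y^2)\big),
\end{equation}
and (\ref{lim}) follows. For $y<x$ we have $M=z^3(\coth(x^2-y^2)+\coth(x^2+y^2))$. Since $\coth t\le1+1/t$,
$$xM_-\le2xz^3+\frac z{x(1-z^2)},\qquad xM\le2xz^3+\frac{2z^3}{x(1-z^2)}.$$
Also $M\ge\frac18\big(1+\frac1{2x(x-y)}\big)$ for $x/2\le y<x$, which gives (\ref{K3}). For $y>x$ we have $M_-\le z/\sinh(y^2-x^2)$. With $t_1=\max(x,y)^2$ and $t_2=\min(x,y)^2$,
$$\frac{M_+}{M_-}=\frac{\sinh(t_1-t_2)}{\sinh(t_1+t_2)}\le1-r^2,\qquad\frac M{M_-}\le\frac{2\tanh t_2}{\tanh t_1}\le Cr^2(1+t_1-t_2).$$
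This proves (\ref{K1}), and (\ref{K2}) follows from (\ref{Ll}).
\end{proof}

In particular, $\cL$ is bounded from the $C^\gamma$ functions supported in a fixed compact subset of $\RR^3_*$ into the continuous functions in $X$. Also $|\cL_\ell\psi|\le C/(1+x)$ for each test function $\psi$.

Put $h=1$, $d=3$ if $\ell\ne1$, and $h=1/x$, $d=1$ if $\ell=1$. The density $\mu_\ell$ of $h^2d\mu$ on $(0,\infty)$ is comparable to $x^{d-1}$ for $x\le1$. Let $k_\ell=M_\ell\,h(y)/h(x)$, so that $k_\ell(x,y)/\mu_\ell(y)$ is symmetric. Since $\cL_\ell h=0$ for $\ell\le1$,
\begin{equation}\label{G}
\cG_\ell v:=h^{-1}\cL_\ell(hv)=\int_0^\infty\big(k_\ell\,v(y)-|k_\ell|\,v(x)\big)dy-c_\ell(x)v(x),
\end{equation}
where $c_0=c_1=0$ and $c_\ell=\int(M-|M_\ell|)dy$ for $\ell\ge2$. Note that $k_0=M$, and that $k_1=M_-$ for $y<x$ and $k_1=r^2M_-$ for $y>x$.

\begin{prop}\label{kill}
For $\ell\ge2$ we have $c\nu-C\le c_\ell\le C\nu$.
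\end{prop}
\begin{proof}
By (\ref{K2}), $|c_\ell|\le C\nu$, and dominated convergence in $z$ applies to $c_\ell/\nu$. Thus $c_\ell/x\to\int_0^12z^3(1-|P_\ell|)dz>0$ as $x\to\infty$. As $x\to0$, grouping $z=r$ with $z=1/r$,
$$xc_\ell\to\int_0^1\Big(\frac{2r}{1-r^2}-\Big|\frac{2rP_\ell(r)}{1-r^2}+\frac{P_\ell(r)-P_\ell(0)}r\Big|\Big)dr .$$
This is positive by Lemma \ref{leg}.
\end{proof}

For $\ell\le1$ we also need the limit operators at the origin. In the variable $s=\log x$ put
$$\Psi_\ell v(s)=\int_\RR\varkappa_\ell(\xi)\big(v(s+\xi)-v(s)\big)d\xi,\qquad\varkappa_0=\frac{2r^2\min(1,z)^2}{1-r^4},\quad\varkappa_1=\frac{r^2}{1-r^2},\quad z=e^\xi .$$

\begin{lem}\label{hom}
If $\ell\le1$ and $v$ is bounded and locally H\"older continuous, then $|\cG_\ell v-x^{-1}\Psi_\ell v|\le C\|v\|_\infty$ for $x\le1$.
\end{lem}
\begin{proof}
The kernel of $x^{-1}\Psi_\ell$ is $k^0_\ell=\varkappa_\ell/(xy)\le2r/|x^2-y^2|$. With $\varsigma(t)=t^{-1}\sinh t$,
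$$\frac{k_1}{k_1^0}=\frac{\varsigma(x^2)}{\varsigma(y^2)\varsigma(t_1-t_2)},\qquad\frac{k_0}{k_0^0}=\frac{k_1}{k_1^0}\,\frac{\varsigma(t_2)\cosh t_1}{\varsigma(t_1+t_2)} .$$
For $x\le1$ both ratios are bounded, are Lipschitz in $y^2$, and equal $1$ at $y=x$. Hence $|k_\ell-k_\ell^0|\le C\min(1,|x^2-y^2|^{-1})$, whose integral in $y$ is bounded.
\end{proof}

Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\chi_j(x)=\chi(j^{-1}\log x)$.

\begin{lem}\label{cut}
(i) If $\phi$ is locally H\"older continuous and $|\phi|\le1/(1+x)$, then
$$\|\cL_\ell(\chi_j\phi)-\chi_j\cL_\ell\phi\|_X\le C/j .$$
(ii) If $\ell\le1$, then $\|\cL_\ell(\chi_jh)\|_\cM\to0$.
\end{lem}
\begin{proof}
The difference in (i) is at most $Cj^{-1}\int rK|\log z|(1+y)^{-1}dy\le Cj^{-1}\nu/(1+x)\le Cw/j$. In the same way $|\cG_\ell\chi_j|\le C\nu/j$ for $\ell\le1$. This proves (ii) for $\ell=0$, because $\int\nu w\,d\mu<\infty$. For $\ell=1$ it handles the region $x>\eps$. On $(0,\eps)$ the measure $hw\,d\mu$ is comparable to $dx$. By Lemma \ref{hom}, and since $\varkappa_1$ is even,
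$$\int_0^\eps|\cG_1\chi_j|dx\le C\eps+\int_\RR|\Psi_1\chi_j|ds\le C\eps+C\int_\RR|\partial_s^2\chi_j|ds\le C\eps+C/j .\qedhere$$
\end{proof}

\section{Existence and uniqueness of the global solution $f$.}

A \emph{weak solution} of (\ref{feq}) is a locally bounded, vaguely continuous function with values in $\cM$ that satisfies (\ref{weak}) with $p_c\equiv1$. We call it an \emph{$X$-solution} if it is locally bounded with values in $X$. By Lemma \ref{cut}(ii), every $X$-solution conserves $E$ and $\mathbf P$.

Put $\mathcal V_J=\sum_\ell\chi(\ell/J)\Pi_\ell$. These de la Vall\'ee Poussin means are bounded on $L^\infty(\mathbb S^2)$ uniformly in $J$ \cite[Section 2.6]{DX}.

\begin{theo}\label{S}
(i) A weak solution that conserves $E$ and $\mathbf P$ is determined by its initial value.

\noindent(ii) Every $f_0\in X$ is the initial value of an $X$-solution $S(\tau)f_0$. The operators $S(\tau)$ form a semigroup on $X$, uniformly bounded for $\tau\le1$ and symmetric for $\la\cdot,\cdot\ra$. They commute with the projection on each spherical harmonic, fix $\cN$, and preserve the positivity of radial functions.

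\noindent(iii) For $0<\theta<3$ and $\tau\le1$, $S(\tau)f_0$ satisfies (\ref{m2}) with $u_0=f_0$. For $J$ large,
\begin{equation}\label{high}
\|S(\tau)(1-\mathcal V_J)f_0\|_X\le Ce^{-c\tau\sqrt{\log J}}\|f_0\|_X .
\end{equation}
\end{theo}

Solutions will be built by restricting the integrals to $r\le1-1/n$. The truncated equations have the form
\begin{equation}\label{duh}
\partial_\tau g+b(x)g=\int k(x,y)g(\tau,y)dy+F,\qquad g(0)=g_0,
\end{equation}
where $b$ is locally bounded and $g$ takes values in a finite dimensional normed space. We solve them by the Duhamel series. Suppose that $\|k\|\le\bar k$, and that $W\ge0$ is a \emph{supersolution}, meaning
\begin{equation}\label{sup}
W(0)\ge|g_0|,\qquad\partial_\tau W+bW\ge\int\bar k\,W(\tau,y)dy+|F| .
\end{equation}
Induction on the partial sums shows that the series converges absolutely and that $|g|\le W$.

We shall use a variant when $g$ is scalar and $k,g_0,F\ge0$. The partial sums then increase to $g$. So it is enough to have (\ref{sup}) with $\min(W,g)$ under the integral, and only at those $x$ where $g(\cdot,x)\le W(\cdot,x)$ is not already known.

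The truncated operators $\cL^n$ will be symmetric, and $\cL^n\varphi\to\cL\varphi$ in $X$ for test functions. Suppose that their solutions $f^n$ are bounded in $X$. Then $\la f^n(\tau),\varphi\ra$ is Lipschitz in $\tau$, uniformly in $n$. A subsequence therefore converges weak-$*$, for every $\tau$, to an $X$-solution. The limit inherits all pointwise bounds that are uniform for large $n$.

\subsection{One harmonic.}

Fix $\ell$. Let $T(\tau)$ be the positive semigroup given by the Duhamel series of
$$\bar\cG v=\int_{r\le1-1/n}|k_\ell|\big(v(y)-v(x)\big)dy-\max(c_\ell,0)\,v .$$
We have $T(\tau)1\le1$, and each term of the series is symmetric with respect to $\mu_\ell\,dx$. Hence $T(\tau)$ is also a contraction of $L^1(\mu_\ell\,dx)$.

\begin{prop}\label{T}
The following estimates hold for $0<\tau\le1$, uniformly for large $n$.

\noindent(i) $T(\tau)x^m\le C\min(x^m+\tau,\tau^{-m})$ for $m\ge2$, and also for $m=1$ if $\ell=1$.

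\noindent(ii) Let $m\ge d$, $0\le v_0\le Ax^{-m}$ and $\int v_0\mu_\ell\,dx\le B$. Then
$$T(\tau)v_0(x)\le C\big(A\delta^{-m}+B\delta^{-d}\big)\qquad\text{for }0<\delta\le\min(1,\max(x,\tau)).$$
(iii) If $\ell\ge2$, then $T(\tau)(1+x)^{-1}+\tau\,T(\tau)1\le C(1+x)^{-1}$.
\end{prop}
\begin{proof}
(i) For $y>x$ we have $|k_\ell|\le CrK$. So this region contributes to $\bar\cG x^m$ at most
$$C\nu x^m\int_1^\infty z^{m-2}e^{-x^2(z^2-1)/4}dz\le C(1+x^{m-1}).$$
When $\ell=1$ there is an extra factor $z^{-1}$, which gives the same bound for $m=1$. For $y<x$ we use $k_\ell\ge2z^3$ if $\ell\le1$. If $\ell\ge2$ we use Proposition \ref{kill} instead. In all cases $\bar\cG x^m\le C-cx^{m+1}$. Therefore $x^m+Cs$ and $(\tau-s)^{m+1}x^m+C's$ are supersolutions for $0\le s\le\tau$, if $C'$ is large. Evaluating them at $s=\tau$ proves (i).

(ii) By monotone convergence we may assume that $v_0$ is bounded. Put $v=T(\cdot)v_0$ and $\Phi(\delta)=A\delta^{-m}+B\delta^{-d}$.

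\emph{Step 1.} We separate the large jumps, as in Meyer's construction \cite{Me}. Let
$$\mathcal J=\{(x,y):r\le1-\eta,\ \min(x,y)\le1\},\qquad\mathcal Qg=\bar\cG g-\int\1_{\mathcal J}|k_\ell|\,g(y)dy .$$
On $\mathcal J\cap\{y<x\}$, Proposition \ref{ker} gives $|k_\ell|/\mu_\ell(y)\le C_\eta\nu(x)x^{-d}\le C_\eta(1+x^{-d-1})$. This ratio is symmetric, so the last bound holds on all of $\mathcal J$. Hence
\begin{equation}\label{big}
\int\1_{\mathcal J}|k_\ell|\,v(s,y)dy\le C_\eta B(1+x^{-d-1}).
\end{equation}
Since $\big||k_\ell|-M\big|\le C(1-r)K$, we have $\mathcal Qx^{-m}\le(C\nu-\nu_\eta)x^{-m}$ for $x\le1$. For $x>1$,
$$\mathcal Qx^{-m}\le C\nu x^{-m}+C\int_{1<y<(1-\eta)x}K\,\frac{dy}y\le C_\eta .$$
By (\ref{K3}) we can fix $\eta$ so that $\mathcal Qx^{-m}\le C-x^{-m-1}$ for all $x$, and likewise with $d$ in place of $m$. By (\ref{big}), the function $A(x^{-m}+C_1s)+C_2B(x^{-d}+C_1s)$ then satisfies the variant of (\ref{sup}), for suitable $C_1,C_2$. Thus
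\begin{equation}\label{st1}
v(s,x)\le C\Phi(\min(x,1))\qquad(s\le1).
\end{equation}

\emph{Step 2.} For every small $R$ there is a function $g_R$ with $0\le g_R\le1$ such that
$$g_R\ge1/2\quad\text{and}\quad\bar\cG g_R\le-c/R\qquad\text{on }(0,R).$$
For $\ell\ge2$, take $g_R=1$ and use Proposition \ref{kill}. For $\ell\le1$, take $g_R=(1-x/(\Gamma R))_+$ with $\Gamma\ge2$. Then on $(0,R)$
$$\Gamma R\,\bar\cG g_R\le C/n-\int_0^{\Gamma x}k_\ell\,(y-x)\,dy .$$
As $x\to0$ the integral tends to $\int_{\xi<\log\Gamma}\varkappa_\ell(\xi)(e^\xi-1)d\xi$. This is positive for large $\Gamma$, because $\varkappa_\ell(\xi)\ge\varkappa_\ell(-\xi)$ for $\xi>0$.

Let $\omega(s)=\sup v(s,\cdot)$ and $R=\eps\tau$. For $\tau/2\le s\le\tau$ we compare $v$ with
$$C\Phi(R)+2\omega(\tau/2)e^{-c(s-\tau/2)/R}g_R(x).$$
This function satisfies (\ref{sup}) for $x<R$, and it dominates $v$ for $x\ge R$ by (\ref{st1}). If $\eps$ is small we obtain $\omega(\tau)\le C\Phi(\tau)+2^{-m-1}\omega(\tau/2)$. Since $\omega$ is bounded and $\Phi(\tau/2)\le2^m\Phi(\tau)$, iteration gives $\omega(\tau)\le C\Phi(\tau)$. Together with (\ref{st1}), this proves (ii).

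(iii) Let $g=(1+x)^{-1}$. By (\ref{K2}), $\bar\cG g$ is bounded above for bounded $x$. Without the truncation, (\ref{lim}) and dominated convergence give
$$\lim_{x\to\infty}\bar\cG g=\int_0^12z^2|P_\ell|\,dz-\frac12\le\frac2{\sqrt{5(2\ell+1)}}-\frac12<0 .$$
The truncation changes $\bar\cG g$ by $O(1/n)$ for $x\ge1$. So $\bar\cG g\le Cg-c$. Hence $e^{Cs}g$ and $\tau-s+c^{-1}e^{Cs}g$ are supersolutions for $s\le\tau$, and (iii) follows.
\end{proof}

Let $f_0=hv_0\in X$ be a function of $x$, and let $v^n$ solve the truncation of $\partial_\tau v=\cG_\ell v$, written as in (\ref{G}). Since $c_\ell\ge-C$,
\begin{equation}\label{dom}
|v^n(\tau)|\le e^{C\tau}T(\tau)|v_0| .
\end{equation}

Suppose that $\ell\neq1$. Given $(\tau,x)$, let $\delta=\min(1,\max(x,\tau))$. Write $y^{-\theta}\le\delta^{-\theta}+y^{-\theta}\1_{y<\delta}$, and apply (ii) with $m=3$ and $A,B\le C\delta^{3-\theta}$. Use also (i) with $m=3$ and Jensen's inequality. For $0<\theta<3$ this gives
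\begin{equation}\label{pow}
T(\tau)x^{-\theta}\le C\big(1+(x+\tau)^{-\theta}\big),\qquad T(\tau)x^\theta\le C\min(1+x,1/\tau)^\theta .
\end{equation}
Hence $T(\tau)w\le Cw$ and $T(\tau)\nu^\theta\le C(\rho+\tau)^{-\theta}$.

Suppose that $\ell=1$. Then $T(\tau)(1+x)\le C(1+x)$ by (i). Let $|||f_0|||_\theta+\|f_0\|_\cM\le1$ and $\delta=\max(\rho(x),\tau)$. We have
$$|v_0(y)|\le|v_0(y)|\1_{y<\delta}+C\delta^{-\theta}y+C\delta^{3-\theta}y^4 .$$
To the first term we apply (ii) with $m=2$, $A=C\delta^{3-\theta}$ and $B=C\delta^{2-\theta}$. For $\theta\ge2$ this value of $B$ comes from $\|f_0\|_\cM\le1$. To the other two terms we apply (i), noting that $\min(x^4+\tau,\tau^{-4})\le\delta^{-3}(x+\tau)$. The result is $T(\tau)|v_0|\le C\delta^{-\theta}(x+\tau)$.

Now let $n\to\infty$, and restart the construction at integer times. For each datum $f_0(x)Y(\sigma)\in X$ we obtain an $X$-solution with $\|f(\tau)\|_X\le C\|f_0\|_X$ for $\tau\le1$. It satisfies (\ref{m2}), with constants depending on $\ell$, and all the bounds given by (\ref{dom}) and Proposition \ref{T}.

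\subsection{The high harmonics.}

\begin{prop}\label{hi}
Let $0<\theta<3$, and let $J$ be large depending on $\theta$. Suppose that $f_0\in X$ and $\Pi_\ell f_0=0$ for $\ell\le J$. Then there is an $X$-solution with datum $f_0$ such that
$$\|f(\tau)\|_X\le Ce^{-c\tau\sqrt{\log J}}\|f_0\|_X,\qquad|f(\tau)|\le C|||f_0|||_\theta\,(\rho+\tau)^{-\theta}.$$
The constants depend only on $\theta$.
\end{prop}
\begin{proof}
We replace $f_0$ by $\mathcal V_{J'}f_0$ and let $J'\to\infty$ at the end. So we work in the finite dimensional space spanned by the harmonics of degree in $(J,2J']$.

\emph{Step 1: two norms.} Let $\eta=J^{-1/6}$, and let $\eps\le1/2$ be small, depending on $\theta$. For $\alpha\in\{0,1/6\}$ put
$$\mathcal A_\alpha=\{A_0\}\cup\{r^{-\alpha}(A_r-A_0):0<r\le1-\eta\},\qquad|g|_\alpha=\max\Big(\|g\|_\infty,\ \eps^{-1}\sup_{B\in\mathcal A_\alpha}\|Bg\|_\infty\Big).$$
We use Lemma \ref{circ} and the inequality $\min(r,r',1/J)^{1/2}\le(rr'/J)^{1/6}$. For $B,B'\in\mathcal A_\alpha$ and $J$ large they give
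$$\|BB'g\|_\infty\le C\eta^{-1/2}J^{-1/6}\|g\|_\infty\le\eps^2\|g\|_\infty .$$
The operators $A_r$ commute and are contractions of $L^\infty$. So they are contractions for $|\cdot|_\alpha$, and
\begin{equation}\label{norms}
|Bg|_\alpha\le\eps|g|_\alpha\ \ (B\in\mathcal A_\alpha),\qquad|A_rg|_\alpha\le\|g\|_\infty\ \ (0\le r\le1-\eta),\qquad|g|_0\le2\eps^{-1}\|g\|_\infty .
\end{equation}

The truncated equation is (\ref{duh}) with $k=MA_r+M_+(A_r-A_0)$ and $b=\int Mdy$, both restricted to $r\le1-1/n$. For the norm $|\cdot|_\alpha$ we may take
$$\bar k=(M+2M_+)\1_{r>1-\eta}+\eps(2M+r^\alpha M_+)\1_{r\le1-\eta}.$$
Let $W>0$ satisfy $|x\partial_xW|\le6W$. By (\ref{K1}), the region $r>1-\eta$ contributes at most $C\eta\nu W$ to $\int\bar kW(y)dy-bW$. The region $1/2\le r\le1-\eta$ contributes at most $(C\eps-1)\nu_\eta W$. Since $\nu\le C\nu_\eta$, for small $\eps$ and $\eta$ we get
\begin{equation}\label{key}
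\int\bar kW(y)dy-bW\le-\tfrac12\nu_\eta W+C\eps I_\alpha W,\qquad I_\alpha W:=\int_{r<1/2}r^\alpha K\,W(y)dy .
\end{equation}

\emph{Step 2: the estimate in $X$.} We have $w(y)\le w(x)/z$ for $z<1/2$, and $w(y)e^{-(y^2-x^2)/4}\le C/y$ for $z>2$. Hence $I_0w\le C\nu w$. For $W=w$ and $\alpha=0$, the right hand side of (\ref{key}) is then at most $-\nu_\eta w/4$. By (\ref{K3}), $\nu_\eta\ge c\sqrt{\log J}$. So a multiple of $e^{-c\tau\sqrt{\log J}}w$ is a supersolution. This proves the first estimate, and the absolute convergence of the Duhamel series.

\emph{Step 3: the pointwise estimate.} Assume $|||f_0|||_\theta=1$. Let $s=\eps_0\tau$, where $\eps_0$ is an absolute constant with $3\eps_0\nu\le\nu_\eta/4$. Let $\beta=1-\theta/3$, so that $0<\beta<1$ and $\theta+\beta<3$. Put
$$Z=1+\rho/s,\qquad W_1=\rho^{3-\theta}(\rho+s)^{-3},\qquad W_2=Z^{-\beta}(\rho+s)^{-\theta}.$$
Then $\partial_sW_1\ge-3\nu W_1$ and $\partial_sW_2\ge(\beta/s-3\nu)W_2$. Since $\nu+1/s=\nu Z$,
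\begin{equation}\label{dW}
\partial_\tau W_1+\tfrac12\nu_\eta W_1\ge0,\qquad\partial_\tau W_2+\tfrac12\nu_\eta W_2\ge c\,\nu ZW_2 .
\end{equation}
We claim that
\begin{equation}\label{IW}
I_{1/6}W_2+I_0W_1\le C\nu ZW_2=C\nu Z^{1-\beta}(\rho+s)^{-\theta}.
\end{equation}
The ratio $(\rho(x)+s)/(\rho(y)+s)$ is at most $\min(1/z,Z)$ for $y<x$, and at most $1+y^2-x^2$ for $y>x$. Also $W_1\le(\rho+s)^{-\theta}$. The region $z<1/2$ is therefore controlled by
$$\int_0^1z\min(1/z,Z)^{\theta+\beta}dz\le CZ,\qquad\int_0^1z\min(1/z,Z)^\theta dz\le CZ^{1-\beta}.$$
Both bounds hold because $z^{1-(\theta+\beta-1)_+}$ is integrable. In the region $z>2$, the term $I_{1/6}W_2$ is controlled by $\int_2^\infty z^{-7/6}dz$. For $I_0W_1$, the Gaussian factor controls the part $y>1$. The part $2x<y<1$ is at most $C\nu\int_x^1y^{2-\theta}(y+s)^{-3}dy\le C\nu(x+s)^{-\theta}$. This proves (\ref{IW}).

Let $f_1$ be the part of the Duhamel series in which all jumps have $r>1-\eta$. For this part (\ref{key}) holds in the sup norm, without its last term. By (\ref{dW}), $\|f_1\|_\infty\le W_1$. The remainder $f_2$ is the Duhamel series with zero datum and source $F=\int_{r\le1-\eta}kf_1(y)dy$. By (\ref{norms}) and (\ref{IW}),
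$$|F|_{1/6}\le C\nu_\eta W_1+CI_0W_1\le C\nu_\eta ZW_2\,Z^{-(1-\beta)}+C\nu ZW_2 .$$
For the pointwise estimate we may fix $\eta$ at a small absolute value, since Step 1 remains valid for that value when $J$ is large, and the Duhamel series does not depend on $\eta$. Then $\nu_\eta\le C\nu$ and $|F|_{1/6}\le C\nu ZW_2$. By (\ref{key})--(\ref{IW}), a large multiple of $W_2$ is a supersolution for $f_2$ in the norm $|\cdot|_{1/6}$, provided $\eps$ is small. Hence $\|f_1+f_2\|_\infty\le C(\rho+s)^{-\theta}$.
\end{proof}

\subsection{Regularity of one harmonic, and uniqueness.}

\begin{lem}\label{reg}
There is a constant $\kappa$, independent of $\ell$, with the following property. Let $f$ be an $X$-solution of $\partial_\tau f=\cL_\ell f$, with $\|f\|_X\le1$ on $[0,\tau]$ and $\tau\le1$. Then for $R\ge2$,
$$\|f(\tau)\|_{C^\gamma[1/R,R]}\le\gamma^{-1}\big(R(\ell+1)\big)^\kappa e^{\tau R^\kappa},\qquad\gamma=\frac\tau{16R}.$$
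For positive times $f$ and $\partial_\tau f$ are continuous, the equation holds pointwise, and $|\partial_\tau f|\le C\tau^{-2}\nu^{m}$ for some $m$.
\end{lem}
\begin{proof}
Below, $H$ denotes bounds of the form $(R(\ell+1))^\kappa$. Let $\zeta$ be a cutoff supported in $I=[1/(2R),2R]$ and equal to $1$ on $[1/R,R]$. Put $F=\zeta f$, $\delta=1/(4R)$, and
$$\Lambda_\delta F=\int_{|\xi|<\delta}\frac{F(x+\xi)-F(x)}{|\xi|}d\xi,\qquad g_\ell=M_\ell-\frac{\1_{|x-y|<\delta}}{2x|x-y|}.$$
We use (\ref{coth}) and the bounds $|P_\ell'|\le\ell^2$, $|P_\ell''|\le\ell^4$. For $x\in I$, the kernel $g_\ell$ is smooth off the lines $y=x$ and $y=x\pm\delta$. The quantity $|g_\ell|+|\partial_xg_\ell|$ is at most $Hy$ for $y\le4R$, and at most $He^{-y^2}$ for $y\ge4R$. Therefore, in the sense of distributions on $\RR$,
$$\partial_\tau F=a\Lambda_\delta F-bF+G,\qquad G=\zeta\int g_\ell f(y)dy+a\int_{|x-y|<\delta}\frac{\zeta(x)-\zeta(y)}{|x-y|}f(y)dy .$$
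Here $a=1/(2x)$ on $[\delta,4R]$ and $b=\int g_0dy$ on $I$, both extended by constants. The Lipschitz norms of $a$ and $b$ are at most $R^\kappa$, and that of $G$ is at most $H$.

Let $\varphi_\eps$ be a standard mollifier with $\eps<\delta^2$. Put $\psi_\eps=\varphi_\eps-\varphi_{2\eps}$ and $F_\eps=\psi_\eps*F$. We have
$$\psi_\eps*(a\Lambda_\delta F)(x)-a\Lambda_\delta F_\eps(x)=\int F\,\Lambda_\delta\big[(a-a(x))\psi_\eps(x-\cdot)\big]dy=O(H\eps|\log\eps|),$$
because $\|\Lambda_\delta g\|_1\le C\eps\|g'\|_1+C|\log\eps|\,\|g\|_1$. The function $\psi_\eps$ has mean zero, and $|\xi|^{-1}\1_{\sqrt\eps<|\xi|<\delta}$ has total variation $O(\eps^{-1/2})$. So the convolution of this last function with $F_\eps$ is $O(H\sqrt\eps)$. It follows that
$$\partial_\tau F_\eps=a\Lambda_{\sqrt\eps}F_\eps-\big(2a\log(\delta/\sqrt\eps)+b\big)F_\eps+O(H\sqrt\eps).$$
The function $F_\eps$ is smooth in $x$ with compact support, and $a\ge1/(8R)$. Evaluating the equation at a maximum of $|F_\eps|$ gives
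$$\frac d{d\tau}\|F_\eps\|_\infty\le\Big(R^\kappa-\frac{|\log\eps|}{8R}\Big)\|F_\eps\|_\infty+H\sqrt\eps\quad\text{a.e.}$$
Hence $\|F_\eps(\tau)\|_\infty\le He^{\tau R^\kappa}\eps^{2\gamma}$. Summing over dyadic scales, $\|F-\varphi_\eps*F\|_\infty\le H\gamma^{-1}e^{\tau R^\kappa}\eps^{2\gamma}$. Since $\|(\varphi_\eps*F)'\|_\infty\le H/\eps$, the choice $\eps=|x-x'|^{1/2}$ gives the H\"older estimate.

It follows that $f$ is jointly continuous, and that $\cL_\ell f$ converges absolutely and is continuous. So the equation holds pointwise. For the last bound, apply the estimate with $R=2\nu(x)$ on the time interval of length $\min(\tau,R^{-\kappa})$ that ends at $\tau$.
\end{proof}

Let $\mathcal D_\ell$ be the set of locally H\"older functions $\phi$ such that $|\phi|+|\cL_\ell\phi|\le Ch$. If $\ell\ge2$ we also require $|\phi|\le C/(1+x)$.

\begin{lem}\label{ends}
Every $\phi\in\mathcal D_\ell$ can be written $\phi=Ah+\tilde\phi$, where $|\tilde\phi|\le C/(1+x)$ and the constant $A$ is zero if $\ell\ge2$. If $\ell\neq1$, then $\phi$ has a limit at $0$, which is zero if $\ell\ge2$. The constants depend only on those in the definition of $\mathcal D_\ell$.
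\end{lem}
\begin{proof}
Let $v=\phi/h$, so that $v$ and $\cG_\ell v$ are bounded.

\emph{The case $\ell=0$, $x\to\infty$.} Put $U=4x^{-4}\int_0^xy^3v\,dy$ and $D=v-U$, so that $U'=4D/x$. Then
$$\cG_0v=-\frac x2D+\mathcal Rv,\qquad\mathcal Rg=\int\big(M-2z^3\1_{y<x}\big)\big(g(y)-g(x)\big)dy .$$
By (\ref{coth}), the kernel of $\mathcal R$ lies between $0$ and $2z/\sinh|x^2-y^2|$. Its integral against $|x-y|$ is therefore at most $Cx^{-2}$. Hence $\mathcal RU$, and then $(x/2-\mathcal R)D$, are bounded for $x\ge1$.

Let $W=B/(1+x)+\eps x$. There is an absolute $x_0$ such that $(x/2-\mathcal R)W\ge B/8$ for $x\ge x_0$. For $B$ large, $\pm D-W$ is negative on $(0,x_0]$ and tends to $-\infty$ at infinity. At a positive maximum we would have $(x/2-\mathcal R)(\pm D-W)>0$, which is false for $B$ large. Letting $\eps\to0$ gives $|D|\le B/(1+x)$. Then $U'=O(x^{-2})$, and $v=A+O(1/x)$.

\emph{The case $\ell\le1$, $x\to0$.} By Lemma \ref{hom}, $|\Psi_\ell v|\le Ce^s$ for $s\le0$. Let $F_av(s)=\int_0^\infty e^{-\xi}v(s+\xi/a)d\xi$, and let $E_n=(F_{2n}+F_{-2n})/2$. Expanding $\varkappa_\ell$ in geometric series,
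$$\Psi_0=\sum_{a\in\{2,-4,6,-8,\dots\}}\frac2{|a|}(F_a-1),\qquad\Psi_1=\sum_{n\ge1}\frac1n(E_n-1).$$
Since $F_ae^{\gamma s}=\frac a{a-\gamma}e^{\gamma s}$, we have the identities
$$F_a-1=\big((1-2/a)F_a-1\big)(1-F_2),\qquad E_n-1=\big((1-n^{-2})E_n-1\big)(1-E_1).$$
Put $U=F_2v$ if $\ell=0$, $U=E_1v$ if $\ell=1$, and $D=v-U$. Then $\Psi_\ell v=(\tilde\Psi_\ell-\beta_\ell)D$, where
$$\tilde\Psi_0=\sum_a\frac2{|a|}\Big(1-\frac2a\Big)(F_a-1),\quad\beta_0=\frac{\pi^2}{12},\qquad\tilde\Psi_1=\sum_n\frac{1-n^{-2}}n(E_n-1),\quad\beta_1=\sum_nn^{-3}.$$
Both operators $\tilde\Psi_\ell$ have nonnegative jump kernels. Moreover $\tilde\Psi_\ell e^{\pm\gamma s}\le\frac12\beta_\ell e^{\pm\gamma s}$. This holds for small $\gamma>0$ if $\ell=0$. It holds for $\gamma=1$ if $\ell=1$, because $\frac{1-n^{-2}}{n(4n^2-1)}<\frac1{4n^3}$.

The same maximum argument on $s\le0$, with $W=Be^{\gamma s}+\eps e^{-\gamma s}$, gives $|D|\le Be^{\gamma s}$. If $\ell=0$, then $\partial_sU=-2D$, so $v$ has a limit. If $\ell=1$, then $\partial_s^2U=-4D=O(e^s)$ and $U$ is bounded. So $\partial_sU=O(e^s)$ and $v=A+O(x)$.

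\emph{The case $\ell\ge2$, $x\to0$.} By (\ref{K2}), $\int|k_\ell||z^{\pm\gamma}-1|dy\le C\gamma\nu$ for $\gamma\le1/2$. Let $W=Bx^\gamma+\eps x^{-\gamma}$ with $\gamma$ small. If $B$ is large, a positive maximum of $|v|-W$ can only occur at a small $x$. There Proposition \ref{kill} gives ${\rm sgn}(v)\,\cG_\ell v\le-cW/x\le-cB$, which is impossible for $B$ large. Hence $|v|\le Bx^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{S}]
Let $f$ be a weak solution on $[0,T]$ that conserves $E$ and $\mathbf P$. Let $Y$ be a harmonic of degree $\ell$. We first check that (\ref{weak}) holds for $\varphi=\phi Y$ with $\phi\in\mathcal D_\ell$. Write $\phi=Ah+\tilde\phi$ as in Lemma \ref{ends}. For $AhY\in\cN$, the identity is the conservation law. For $\chi_j\tilde\phi Y$ it holds by mollification. By Lemma \ref{cut}(i) we may then let $j\to\infty$.

Let $\psi(x)$ be a test function, and let $g$ be the $X$-solution of Section 3.1 with datum $\cL_\ell\psi$. Put $\phi(\tau)=\psi+\int_0^\tau g(s)ds$. For test functions $\varphi$ we have $\la\phi(\tau),\cL_\ell\varphi\ra=\la g(\tau),\varphi\ra$, so $\phi$ is an $X$-solution with datum $\psi$. By Lemma \ref{reg}, $\cL_\ell\phi=g$ pointwise. Since $|\cL_\ell\psi|\le C/(1+x)$, we have $|g|\le Ch$. If $\ell\ge2$ we also have $|g|\le C/(1+x)$, by Proposition \ref{T}(iii). Thus $\phi(\tau)\in\mathcal D_\ell$.

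The function $(s,s')\mapsto\la f(s),\phi(s')Y\ra$ is therefore Lipschitz, and its two partial derivatives are both equal to $\la f(s),g(s')Y\ra$. It is constant on $s+s'=T$, so that
\begin{equation}\label{dual}
\la f(T),\psi Y\ra=\la f(0),\phi(T)Y\ra .
\end{equation}
This proves (i).

For existence, split $f_0=\mathcal V_Jf_0+(1-\mathcal V_J)f_0$. Apply Section 3.1 to the finitely many harmonics of the first term, and Proposition \ref{hi} to the second. By (i), the solution does not depend on any of the choices made. This gives (iii), and all of (ii) except the symmetry.

By (\ref{dual}), $\la S(\tau)f_0,\varphi\ra=\la f_0,S(\tau)\varphi\ra$ when $\varphi$ is a finite sum of functions $\psi Y$. This identity shows that $S(\tau)$ is weak-$*$ continuous on bounded subsets of $X$. Every element of $X$ is a bounded weak-$*$ limit of such sums, and the symmetry follows.
\end{proof}

The computation made for $\phi$, together with uniqueness, also gives
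\begin{equation}\label{gen}
S(\tau)\varphi=\varphi+\int_0^\tau S(s)\cL\varphi\,ds\qquad\forall\varphi\in C_c^\infty(\RR^3_*).
\end{equation}

\section{Further properties of the solution $f$.}

\subsection{Continuity and long time behavior.}

\begin{prop}\label{cont}
Let $f_0\in X$ and $f=S(\tau)f_0$. On $(0,\infty)\times\RR^3_*$ the integral $\cL f$ converges absolutely, $f$ and $\cL f$ are continuous, and $\partial_\tau f=\cL f$. For $\tau>0$ the operator $S(\tau)$ is compact on $X$.
\end{prop}
\begin{proof}
Let $\|f_0\|_X\le1$, and fix a compact subset of $(0,\infty)\times\RR^3_*$. The function $\mathcal V_Jf$ has $O(J^2)$ components in an orthonormal basis of harmonics, and these harmonics have $C^1$ norm $O(J^2)$. By Lemma \ref{reg} and (\ref{high}), $f$ is continuous. Moreover there are $m$ and $\gamma>0$ such that
$$|f(\tau,p)-f(\tau,p')|\le CJ^m|p-p'|^\gamma+Ce^{-c\sqrt{\log J}} .$$
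Choose $J$ of the order of $|p-p'|^{-\gamma/(2m)}$. This gives the modulus of continuity $C\exp(-c\sqrt{|\log\delta|})$, which is integrable against $d\delta/\delta$. In $A_rf(y)(\sigma)$, the function $f$ is evaluated at distance $|x^2-y^2|^{1/2}$ from $x\sigma$. So (\ref{L}) converges absolutely and $\cL f$ is continuous. The equation holds for each harmonic, hence pointwise.

By the Arzel\`a--Ascoli theorem, $S(\tau/2)$ maps the unit ball of $X$ to a set that is precompact for $|||\cdot|||_{3/2}$. This norm controls $\|\cdot\|_\cM$. By (\ref{m2}), $S(\tau/2)$ is bounded from this norm to $X$. Hence $S(\tau)$ is compact.
\end{proof}

Let $Q$ be the orthogonal projection of $L^2(d\mu)$ on $\cN$. It extends to $\cM$, and $Qu_0=u_*$.

\begin{prop}\label{spec}
The semigroup $S(\tau)$ extends to a self-adjoint semigroup on $L^2(d\mu)$. Its generator is nonpositive, has discrete spectrum, and has kernel $\cN$. If $-\lambda$ is its largest nonzero eigenvalue, then
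\begin{equation}\label{dec}
\|S(\tau)f_0-Qf_0\|_X\le Ce^{-\lambda\tau}\|f_0\|_X\qquad\forall\tau\ge0 .
\end{equation}
\end{prop}
\begin{proof}
We use the following theorem of Krein and Lax \cite{Lax}. A bounded operator on a Banach space that is symmetric for a continuous scalar product extends, with no larger norm, to the Hilbert completion. If the operator is compact, so is the extension, and the eigenvectors of the extension with nonzero eigenvalue belong to the Banach space.

By this theorem and (\ref{gen}), $S(\tau)$ is a strongly continuous, compact, self-adjoint semigroup on $L^2(d\mu)$. Its eigenfunctions lie in $X$. Each eigenspace is spanned by functions $e=\phi(x)Y(\sigma)$, with $S(\tau)e=\exp(\lambda'\tau)e$.

By (\ref{dom}), (\ref{pow}), Proposition \ref{T} and Lemma \ref{reg}, we have $\cL_\ell\phi=\lambda'\phi$ and $\phi\in\mathcal D_\ell$. Write $\phi=Ah+\tilde\phi$ and put $e_j=\chi_j\tilde\phi Y$. The conservation laws give $\lambda'\la e,AhY\ra=0$. By Lemma \ref{cut}(i), (\ref{form}) and Fatou's lemma,
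$$\lambda'\la e,e\ra=\lim_j\la\cL e_j,e_j\ra\le-\mathcal E(\tilde\phi Y)=-\mathcal E(e).$$
So $\lambda'\le0$. If $\lambda'=0$, the continuous function $\Omega=|p|^2e$ is additive on orthogonal pairs of vectors. Such a function has the form $C|p|^2+V\cdot p$ \cite{GS}, so $e\in\cN$.

Finally, consider the subspace of $X$ orthogonal to the eigenspaces of $0$ and $-\lambda$. There $S(1)$ is compact and all its eigenvalues are smaller than $e^{-\lambda}$. The same is then true of its spectral radius, and (\ref{dec}) follows.
\end{proof}

\begin{rem}\label{lip}\rm
The H\"older exponent in Lemma \ref{reg} must be $O(\tau)$. Suppose that $S(\tau)\psi\in C^\gamma[1,2]$, with $\gamma\le1$, for all bounded radial $\psi$ supported in $[1,2]$. Take $\psi=\zeta(x)\cos\xi x$ with a fixed cutoff $\zeta$. By the closed graph theorem, $\la S(\tau)\psi,\psi\ra\le C\xi^{-\gamma}$. On the other hand $\mathcal E(\psi)\le C\log\xi$, so the spectral theorem and Jensen's inequality give $\la S(\tau)\psi,\psi\ra\ge c\,\xi^{-C\tau}$. Hence $\gamma\le C\tau$.
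\end{rem}

\subsection{The limits of $f$ at the origin and at infinity.}

\begin{prop}\label{lims}
Let $f_0\in X$ and $f=S(\tau)f_0$. For each $\ell$ we have $|\Pi_\ell f|+|\partial_\tau\Pi_\ell f|\le Ch\|f_0\|_X$, locally uniformly in $\tau>0$. For each $\tau>0$ there is $V\in\RR^3$ such that
\begin{equation}\label{V}
|V|+\big\|f(\tau)-V\cdot p/|p|^2\big\|_\infty\le C_\tau\|f_0\|_X .
\end{equation}
Moreover $f(\tau)$ has a limit at infinity, and $(1-\Pi_1)f(\tau)$ has a limit at the origin.
\end{prop}
\begin{proof}
Consider first one harmonic. The bound $|f|\le Ch$ follows from (\ref{dom}), (\ref{pow}) and Proposition \ref{T}(i). The difference quotients $D_\eps=\eps^{-1}(f(\tau/2+\eps)-f(\tau/2))$ are bounded in $L^2(d\mu)$ by the spectral theorem. So $D_\eps/h$ is bounded in $L^1(\mu_\ell\,dx)$. By Lemma \ref{reg}, also $|D_\eps/h|\le C\nu^m$ for some $m\ge3$. Apply Proposition \ref{T}(ii) to the part $x<1$, and Proposition \ref{T}(i) to the part $x\ge1$. This gives $|S(\tau/2)D_\eps|\le Ch$ uniformly in $\eps$, that is, $|\partial_\tau f|\le Ch$.

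With Proposition \ref{T}(iii), this shows that every component of $f(\tau)$ lies in $\mathcal D_\ell$. Then (\ref{V}) follows from Lemma \ref{ends} for $\ell=1$ and from (\ref{m2}) with $\theta=1$. By (\ref{high}) at time $\tau/2$, followed by (\ref{m2}), $\mathcal V_Jf(\tau)\to f(\tau)$ uniformly. So the limits given by Lemma \ref{ends} for each harmonic pass to $f(\tau)$.
\end{proof}

\subsection{Measures as initial data.}

\begin{prop}\label{meas}
For $f_0\in\cM$, the formula $\la f(\tau),g\ra=\la f_0,S(\tau)g\ra$, $g\in X$, defines a weak solution that conserves $E$ and $\mathbf P$. It belongs to $C((0,\infty);L^1_w)$, and it is continuous at $0$ if $f_0\in L^1_w$. It satisfies $\|f(\tau)-Qf_0\|_\cM\le Ce^{-\lambda\tau}\|f_0\|_\cM$.
\end{prop}
\begin{proof}
The formula makes sense because $S(\tau)g$ is continuous. Let $g_j$ be bounded in $X$ and tend to $0$ almost everywhere. Then $S(\tau)g_j\to0$ in $L^2(d\mu)$, and hence in $X$ by compactness. By the Radon--Nikodym theorem, $f(\tau)\in L^1_w$.

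In the same way, continuity in $L^2(d\mu)$ and compactness show that $S(\tau)$ is strongly continuous on $X$ for $\tau>0$. Compactness then gives continuity in operator norm, and so the continuity of $f$. If $f_0\in L^1_w$, continuity at $0$ follows from the density of $L^2(d\mu)$. The weak formulation follows from (\ref{gen}). The conservation laws hold because $S(\tau)$ fixes $\cN$, and the estimate is the dual of (\ref{dec}).
\end{proof}

\begin{rem}\label{nonu}\rm
Let $a_\infty[g]$ denote the limit of $g$ at infinity. By the same arguments, $\la f(\tau),g\ra=\int_0^\tau a_\infty[S(s)g]\,ds$ defines a weak solution in $L^1_w$. It has $f(0)=0$, $\mathbf P(f)=0$ and $E(f(\tau))=\tau$. Replacing $a_\infty$ by a component of the vector $V$ in (\ref{V}) gives a weak solution with zero energy and growing momentum. Solutions of the Boltzmann equation with increasing energy were found in \cite{LW}.
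\end{rem}

\section{The functions $u(t)$ and $p_c(t)$.}

Let $u_0$ satisfy (\ref{H}), and let $f$ be given by Proposition \ref{meas} with $f_0=u_0$.

\begin{prop}\label{mass}
Each $f(\tau)$ satisfies (\ref{H}). The function
$$q(\tau)=p_c(0)+N(u_0)-N(f(\tau))$$
is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and $q(\tau)=p_\infty+O(e^{-\lambda\tau})$.
\end{prop}
\begin{proof}
Extend $S(\tau)$ to nonnegative radial functions by monotone convergence, and let $G(\tau)=S(\tau)x^{-2}$. By (\ref{pow}), $G\le C(1+(x+\tau)^{-2})$ for $\tau\le1$. Hence $f(\tau)$ satisfies (\ref{H}), and $N(f(\tau))=\la\Pi_0u_0,G(\tau)\ra$.

For $0<s<\tau$ we have $G(\tau)=S(\tau-s)G(s)$, where $G(s)$ is bounded. So $q\in C^1(0,\infty)$ by Propositions \ref{cont} and \ref{lims}. Also $QG(1)=\la x^{-2},1\ra/\la1,1\ra$ by conservation of energy, and the behavior at infinity follows from (\ref{dec}).

For continuity at $0$, it suffices by dominated convergence to show that $G(\tau,x_0)\to x_0^{-2}$ for each $x_0$. Let $0\le\zeta\le1$ be a test function with $\zeta(x_0)=1$. By (\ref{gen}), $S(\tau)(\zeta x^{-2})(x_0)\to x_0^{-2}$ and $S(\tau)\zeta(x_0)\to1$. By H\"older's inequality and (\ref{pow}),
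$$S(\tau)\big((1-\zeta)x^{-2}\big)(x_0)\le\big(S(\tau)x^{-5/2}(x_0)\big)^{4/5}\big(1-S(\tau)\zeta(x_0)\big)^{1/5}\to0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau_*\in(0,\infty]$ be the first zero of $q$. The integral $t=\int_0^\tau ds/q(s)$ diverges as $\tau\to\tau_*$. If $\tau_*=\infty$, this is because $q$ is bounded. Otherwise it is because $q$ is Lipschitz near $\tau_*$. Let $\tau(t)$ be the inverse function, and put
$$u(t)=f(\tau(t)),\qquad p_c(t)=q(\tau(t))=\tau'(t).$$
By Propositions \ref{meas} and \ref{mass}, this is a conservative solution with the properties stated in (i).

Let $(\tilde u,\tilde p_c)$ be another conservative solution, and let $[0,t_0)$ be the largest interval on which $\tilde p_c>0$. Put $\tilde\tau=\int_0^t\tilde p_c$. On this interval Theorem \ref{S}(i) gives $\tilde u=f(\tilde\tau)$. The conservation of mass then reads $\tilde\tau'=q(\tilde\tau)$, so $\tilde\tau=\tau$. Since $p_c$ never vanishes, $t_0=\infty$. This proves (i).

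For (ii), the functions $u_0\1_{1/j<x<j}$ belong to $X$ and converge to $u_0$ in $L^1_w$. So (\ref{m2}) follows from Theorem \ref{S}(iii). In particular $\|f(s)\|_X\le C_{\theta,s}U_\theta$ for $s>0$. Propositions \ref{cont} and \ref{lims} now give the regularity, the limits, and the first equation in (\ref{sys}). The second equation follows by differentiating $p_c+N(u)$, which is allowed because $\partial_t\Pi_0u$ is bounded locally in $t>0$. Finally, for $\tau\ge\delta$,
$$f(\tau)-u_*=S(\delta/2)\big(S(\tau-\delta)-Q\big)f(\delta/2),$$
and (\ref{m3}) follows from (\ref{dec}) and (\ref{V}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{mass}, $p_*$ is finite, and $\inf q=p_c(0)-p_*$. If this number is positive, then $\tau(t)\ge ct$. Hence $\tau'-p_\infty=O(e^{-\lambda\tau})$ is integrable in $t$, and $\tau(t)=p_\infty t+O(1)$. The rate follows from (\ref{m1}) and Proposition \ref{mass}.

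For its optimality, let $e\in X$ be an eigenfunction for $-\lambda$, and let $u_0$ be a test function with $\la u_0,e\ra\neq0$. Then $\la u(t)-u_*,e\ra=\exp(-\lambda\tau(t))\la u_0,e\ra$.

If $\inf q\le0$, then either $\tau_*<\infty$, or $\tau_*=\infty$ and $p_\infty=0$. In both cases $p_c\to0$. If $\inf q<0$, then $\tau_*<\infty$ and $u(t)\to f(\tau_*)$. The operator $S(\tau_*)$ is injective on $L^2(d\mu)$ and fixes $\cN$. So for $u_0\in L^2(d\mu)$, $f(\tau_*)\in\cN$ would imply $u_0\in\cN$. Then $q$ would be constant, a contradiction.
\end{proof}

\section{Appendix}

\subsection{An inequality for Legendre polynomials.}

\begin{lem}\label{leg}
For every $\ell\ge2$,
$$\int_0^1\frac{|P_\ell(r)-P_\ell(0)|}r\,dr<\int_0^1\frac{2r(1-|P_\ell(r)|)}{1-r^2}\,dr .$$
\end{lem}
\begin{proof}
Let $P=P_\ell$ and $g=(P-P(0))/r$. Then $2gP'=g^2+(rg^2)'$. The function $gP'$ is even, and $P$ is orthogonal to $g'$. Hence
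$$\int_0^1g^2dr+g(1)^2=\int_{-1}^1gP'dr=2g(1).$$
So $\int_0^1g^2\le1$, and the left hand side of the inequality is at most $1$. For $\ell=2$ it equals $3/4$.

The Christoffel--Darboux formula gives $\int_{-1}^1(P_{j-1}-P_j)(1-r)^{-1}dr=2/j$. Using parity and orthogonality again,
$$\int_0^1\frac{1-P^2}{1-r^2}dr=\frac12\int_{-1}^1\frac{1-P}{1-r}(1+P)\,dr=\frac12\int_{-1}^1\frac{1-P}{1-r}dr=\sum_{j=1}^\ell\frac1j .$$
Now $2(1-|P|)\ge1-P^2$, and $\frac r{1-r^2}=\frac1{1-r^2}-\frac1{1+r}$. So the right hand side of the inequality is at least $\sum_{j\le\ell}1/j-\log2$. This exceeds $3/4$ for $\ell=2$, and exceeds $1$ for $\ell\ge3$.
\end{proof}

\subsection{Products of circular means.}

\begin{lem}\label{circ}
Let $r,r'\in[0,1-\eta]$. Let $g\in C(\mathbb S^2)$ be orthogonal to the harmonics of degree at most $J$. Then
$$\|(A_r-A_0)A_{r'}g\|_\infty\le C(r/\eta)^{1/2}\|g\|_\infty,\qquad\|A_rA_{r'}g\|_\infty\le C(\eta J)^{-1/2}\|g\|_\infty .$$
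\end{lem}
\begin{proof}
By the spherical law of cosines, $A_rA_{r'}=\int_{-1}^1A_t\,\omega(t)dt$, where
$$\omega(t)=\frac{\1_{t_-<t<t_+}}{\pi\sqrt{(t-t_-)(t_+-t)}},\qquad t_\pm=rr'\pm\sqrt{(1-r^2)(1-r'^2)},\qquad t_+-t_-\ge2\eta .$$
Consider two densities of this form whose endpoints differ by at most $\delta$. Their distance in $L^1$ is at most $C(\delta/\eta)^{1/2}$. Indeed, the points within $2\delta$ of the endpoints carry at most that mass. At distance $D>2\delta$ from the endpoints, the densities differ by at most $C\delta\eta^{-1/2}D^{-3/2}$.

Replacing $r$ by $0$ moves $t_\pm$ by at most $2r$, which gives the first estimate. For the second we use Jackson's theorem in $L^1(-1,1)$ \cite[Chapter 7]{DL}. It provides a polynomial $\omega_J$ of degree at most $J$ with
$$\|\omega-\omega_J\|_1\le C\sup_{|\delta|\le1/J}\|\omega(\cdot+\delta)-\omega\|_1\le C(\eta J)^{-1/2}.$$
Since $\int_{-1}^1A_tg(\sigma)\,\omega_J(t)dt=2\int\omega_J(\sigma\cdot\sigma')g(\sigma')d\sigma'=0$, the second estimate follows.
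\end{proof}

\end{document}
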